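\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E^\gamma_\lambda}
\newcommand{\D}{\mathbf D}
\newcommand{\W}{\mathbb W}
\DeclareMathOperator{\spn}{span}

\title[Sharp averaged decay over curves]
{Sharp averaged decay estimates \\ for Fourier transforms of measures \\ over nondegenerate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge 2$ and $0<\alpha<d$ we determine the rate at which the Fourier transform of a measure of finite $\alpha$-energy decays in $L^2$ average over dilates of a curve with nonvanishing torsion in $\R^d$. The estimate holds at the critical exponent. In the plane this removes the $\epsilon$-loss from Wolff's theorem on circular means. We also find the optimal exponents in the associated $L^2\to L^q$ estimates.
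\end{abstract}

\maketitle

\section{Introduction}

The $\alpha$-dimensional energy of a positive measure $\mu$ supported in the unit ball $B(0,1)\subset\R^d$ is
\begin{equation}\label{energy}
I_\alpha(\mu)=\iint|x-y|^{-\alpha}d\mu(x)d\mu(y)=C_{\alpha,d}\int|\widehat\mu(\xi)|^2|\xi|^{\alpha-d}d\xi,\qquad 0<\alpha<d .
\end{equation}
Finite energy therefore forces $\widehat\mu$ to decay on average over large balls. One asks how much of this decay survives on the dilates of a curved submanifold. Mattila \cite{Ma} raised the question for spheres, in connection with distance sets. For the circle he obtained the optimal rate $\lambda^{-\min(\alpha,1/2)}$ when $\alpha\le1$, and Wolff \cite{Wo} obtained $\lambda^{-\alpha/2+\epsilon}$ when $1<\alpha<2$. Wolff's exponent is optimal, but whether the $\epsilon$ is needed was left open (see \cite[footnote 1]{Sh}). For cones, other planar curves and spheres in higher dimensions, see \cite{Er,EO,DZ}.

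This paper deals with curves $\gamma\in C^{d+1}(I;\R^d)$, $I=[0,1]$, which are \emph{nondegenerate}, meaning that $\det(\gamma',\dots,\gamma^{(d)})\ne0$ on $I$. We consider the estimate
\begin{equation}\label{decay}
\int_0^1|\widehat\mu(\lambda\gamma(t))|^2dt\le C\lambda^{-\delta}I_\alpha(\mu),\qquad\lambda\ge1,
\end{equation}
with $C$ independent of $\lambda$ and of the positive measure $\mu$ supported in $B(0,1)$. Throughout we write
\[
\sigma=d-\alpha,\qquad m=[\sigma],\qquad \theta=m+1-\sigma\in(0,1],
\]
where $[\sigma]$ is the integer part of $\sigma$. When $\alpha\le1$ the best exponent is $\min(\alpha,1/d)$; see \cite{Er}. Choi, Ham and Lee \cite{CHL} proved \eqref{decay} for $\delta<(\alpha-d+2)/2$ when $\alpha\ge d-1$, and for
\begin{equation}\label{old}
\delta<\max\Big(\frac{\theta}{m+1},\,\frac{1+\theta}{(m+1)(1+\theta)+1}\Big)
\end{equation}
otherwise. They also showed by examples that $\delta$ cannot exceed
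\[
\delta_*(\alpha)=\begin{cases}\min\big(\alpha,\frac1d\big),&0<\alpha\le1,\\[3pt]
\min\big(\frac1{m+1},\,1-\frac{d-\alpha}{m+2}\big),&1<\alpha<d.\end{cases}
\]
The two bounds differ for every non-integer $\alpha\in(1,d-1)$, and we know of no later improvement of either. Our main result closes the gap and includes the endpoint.

\begin{theorem}\label{main}
Let $d\ge2$, $0<\alpha<d$, and let $\gamma$ be nondegenerate. Then \eqref{decay} holds if and only if $\delta\le\delta_*(\alpha)$.
\end{theorem}

For example, in $\R^3$ the optimal exponent is $\min(\alpha/3,1/2)$ for $1\le\alpha\le2$. At $\alpha=3/2$ this is $1/2$, whereas \eqref{old} gives $\delta<3/8$. For $d=2$ the theorem is Wolff's estimate without the $\epsilon$.

There is a companion problem for measures with a growth condition. For a positive measure $\nu$ let $\langle\nu\rangle_\alpha=\sup_{x,r}r^{-\alpha}\nu(B(x,r))$, and put
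\[
\E f(x)=\int_Ie^{i\lambda x\cdot\gamma(t)}f(t)\,dt .
\]
We ask for which $\vartheta$ the estimate
\begin{equation}\label{lq}
\|\E f\|_{L^q(d\nu)}\le C\lambda^{-\vartheta}\langle\nu\rangle_\alpha^{1/q}\|f\|_{L^2(I)},\qquad\lambda\ge1,
\end{equation}
holds for all $\nu$ supported in $B(0,1)$. By \cite[Lemma 3.1]{CHL}, this amounts to the bound $\|\widehat g\|_{L^q(d\nu)}\lesssim\lambda^{\frac12-\vartheta}\|g\|_2$ for $g$ supported in $\lambda\gamma(I)+O(1)$. Set
\[
b_k=\sum_{j=1}^{k-1}(j-\sigma)_+,\qquad
\vartheta_*(\alpha,q)=\min\Big\{\frac\alpha q,\ \min_{1\le k\le d}\frac1k\Big(\frac12+\frac{b_k}q\Big)\Big\}\quad(q\ge2),
\]
and $\vartheta_*(\alpha,q)=\vartheta_*(\alpha,2)$ for $1\le q<2$. Note that $\vartheta_*$ is continuous in $\alpha$.

\begin{theorem}\label{mainq}
Let $d\ge2$, $0<\alpha\le d$, $1\le q<\infty$, and let $\gamma$ be nondegenerate. Then \eqref{lq} holds if $\vartheta<\vartheta_*(\alpha,q)$ and fails if $\vartheta>\vartheta_*(\alpha,q)$.
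\end{theorem}

In \cite{CHL} the optimal exponent was found when $q\ge2(m+1)(1+\theta)+2$, when $m=0$, and when $\alpha$ is an integer. We do not decide the case $\vartheta=\vartheta_*$ in general, although Theorem \ref{planar} below settles it for $d=q=2$ and $1<\alpha<2$.

The proof of Theorem \ref{main} has three steps. First we slice $\mu$ by generic $k$-planes, which lowers $d$ and $\alpha$ by the same amount. Together with van der Corput's lemma, this already gives the theorem when $\delta_*=1/(m+1)$, and it reduces the remaining cases to $1<\alpha<d/(d-1)$. Next we dominate the oscillatory kernel by sublevel sets of an auxiliary \emph{planar} curve, which reduces the problem to $d=2$. Finally we prove the planar endpoint estimate.

\begin{rmk}\label{rem}
The last step uses refined decoupling \cite{GIOW} and the two-ends Furstenberg estimate from the preprint of Wang and Wu \cite{WW}. They serve only to reach $\delta=\delta_*$. Theorem \ref{main} for $\delta<\delta_*$, and Theorem \ref{mainq}, need only the planar estimate with a logarithmic loss, which is proved by elementary means in Sections \ref{s51} and \ref{s52}.
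\end{rmk}

Section \ref{sec2} states the estimates for $\E$ that we use and contains the slicing argument. The positive parts of Theorems \ref{main} and \ref{mainq} are proved in Section \ref{sec3}, and the negative parts in Section \ref{sec4}. Section \ref{sec5} treats the planar endpoint.

We write $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}d\mu(x)$. For a complex measure $\mu$, we let $\|\mu\|$ be its total variation and put $I_\alpha(\mu)=I_\alpha(|\mu|)$. The Grassmannian $G(d,k)$ carries its invariant probability measure, and $P_V$ is the orthogonal projection onto $V$.

\section{Oscillatory integral operators and slicing}\label{sec2}

We use two estimates for $\E$. The first is proved in Section \ref{sec5}.

\begin{theorem}\label{planar}
Let $d=2$, $1<\alpha<2$, and let $\gamma$ be nondegenerate. Then \eqref{lq} holds with $q=2$ and $\vartheta=\alpha/4$.
\end{theorem}

The second is the case $p=2$ of a theorem of Ham and Lee \cite{HL} (see also \cite[Section 2]{CHL}). It is needed only for Theorem \ref{mainq}.

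\begin{theorem}[\cite{HL}]\label{hamlee}
Let $\gamma$ be nondegenerate in $\R^d$, $0<\alpha\le d$, and $\beta=(m+1)\alpha+\frac12(d-m-1)(d-m)$. If $q>\max(2\beta,2d)$, then \eqref{lq} holds with $\vartheta=\alpha/q$.
\end{theorem}

Growth conditions do not pass well to slices and projections, but energies do. So let $0\le u\le1$ and $\delta\ge0$. We say that a curve $\gamma$, defined on a compact interval $J$, satisfies $\D(\alpha,u,\delta)$ if
\[
\int_J|\widehat\mu(\lambda\gamma(t))|^2dt\le C\lambda^{-\delta}I_\alpha(\mu)^u\|\mu\|^{2-2u}
\]
for all $\lambda>0$ and all complex measures $\mu$ of finite energy supported in $B(0,1)$. Since $\|\mu\|^2\lesssim I_\alpha(\mu)$, the range $\lambda\le1$ is trivial, and the property persists when $u$ is increased. It is local in $t$, and by dilation $B(0,1)$ may be replaced by any fixed ball. Taking geometric means shows that the set of admissible pairs $(u,\delta)$ is convex. Splitting $\mu$ into four positive measures shows that \eqref{decay} is equivalent to $\D(\alpha,1,\delta)$.

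\begin{lemma}\label{dual}
Let $2\le q<\infty$ and $\vartheta\ge0$.
\begin{enumerate}
\item[(i)] The estimate \eqref{lq} implies $\D(\alpha,2/q,2\vartheta)$.
\item[(ii)] If $\D(\alpha',2/q,2\vartheta)$ holds for some $\alpha'<\alpha$, then \eqref{lq} holds with an extra factor $\log(2\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U(x)=\int|x-y|^{-\alpha}d|\mu|(y)$ and $d\nu=U^{-1}d|\mu|$. On a ball $B$ of radius $r$ we have $U\ge(2r)^{-\alpha}|\mu|(B)$, so $\langle\nu\rangle_\alpha\le2^\alpha$. Two applications of H\"older's inequality give
\[
\int|\E f|\,d|\mu|\le\|\E f\|_{L^q(d\nu)}\Big(\int U^{q'-1}d|\mu|\Big)^{\frac1{q'}}
\lesssim\lambda^{-\vartheta}\|f\|_2\,I_\alpha(\mu)^{\frac1q}\|\mu\|^{1-\frac2q}.
\]
Since $\int\overline{\E f}\,d\mu=\int\overline{f(t)}\,\widehat\mu(\lambda\gamma(t))\,dt$, the claim follows by duality.

(ii) Let $\langle\nu\rangle_\alpha=\|f\|_2=1$ and $S=\{|\E f|>s\}$. The measure $d\mu=\chi_S\,\E f\,|\E f|^{-1}d\nu$ satisfies $I_{\alpha'}(\mu)\lesssim\nu(S)=\|\mu\|$. Hence $s\nu(S)\le\int\overline{\E f}d\mu\lesssim\lambda^{-\vartheta}\nu(S)^{1-1/q}$. As $|\E f|\le1$ and $\nu(\R^d)\lesssim 1$, it remains to sum over dyadic $s\in[\lambda^{-\vartheta},1]$.
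\end{proof}

\begin{lemma}\label{vdc}
A nondegenerate curve in $\R^d$ satisfies $\D(\alpha,u,\min(u\alpha,1/d))$.
\end{lemma}

\begin{proof}
Put $\delta=\min(u\alpha,1/d)$. By van der Corput's lemma \cite[Chapter VIII]{St}, for $|z|\le2$,
\[
\Big|\int_Ie^{i\lambda z\cdot\gamma(t)}dt\Big|\lesssim(1+\lambda|z|)^{-1/d}\lesssim\lambda^{-\delta}|z|^{-u\alpha}.
\]
Integrate this with $z=x-y$ against $d|\mu|(x)d|\mu|(y)$, and apply H\"older's inequality.
\end{proof}

Twice we shall choose a subspace depending on $\mu$. The next observation lets us do so without tracking how constants depend on the subspace.

\begin{lemma}\label{select}
Let $\mathcal O\subset G(d,k)$ be open and nonempty, and let $V\mapsto C_V$ be any finite function on $\mathcal O$. There is an $N$ with the following property. For every integrable $\Psi\ge0$ on $G(d,k)$, some $V\in\mathcal O$ satisfies $C_V\le N$ and $\Psi(V)\le N\int\Psi$.
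\end{lemma}

\begin{proof}
For some $n$ the set $\{V\in\mathcal O:C_V\le n\}$ has outer measure $c>0$. It is not contained in $\{\Psi>2c^{-1}\int\Psi\}$, which has measure at most $c/2$. Take $N=\max(n,2/c)$.
\end{proof}

The following reduction combines the freezing of variables used in \cite{CHL} with the energy identity behind the Marstrand--Mattila slicing theorem \cite[Chapter 10]{Mab}.

\begin{proposition}\label{slice}
Let $2\le k\le d$ and $0<\sigma<k$. If every nondegenerate curve in $\R^k$ satisfies $\D(k-\sigma,u,\delta)$, then every nondegenerate curve in $\R^d$ satisfies $\D(d-\sigma,u,\delta)$.
\end{proposition}

\begin{proof}
Assume $k<d$ and fix $t_0\in I$. There are a compact neighborhood $J$ of $t_0$ in $I$ and an open neighborhood $\mathcal O$ of $\spn(\gamma'(t_0),\dots,\gamma^{(k)}(t_0))$ such that $P_V\gamma|_J$ is nondegenerate in $V$ for all $V\in\mathcal O$. It suffices to treat $\gamma|_J$. By \eqref{energy}, convolution with a smooth probability density does not increase the energy. So we may assume $d\mu=g\,dx$, with $g$ smooth and supported in $B(0,2)$.

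For $y\in V^\perp$ define $g_y$ on $V$ by $g_y(v)=g(y+v)$. Then $\widehat g(\xi)=\int_{V^\perp}e^{-iy\cdot\xi}\widehat{g_y}(P_V\xi)dy$. For $V\in\mathcal O$, Minkowski's inequality, the hypothesis and H\"older's inequality give
\begin{align*}
\|\widehat g(\lambda\gamma)\|_{L^2(J)}&\le C_V\lambda^{-\delta/2}\int_{|y|\le2}I_{k-\sigma}(g_y)^{u/2}\|g_y\|_1^{1-u}dy\\
&\lesssim C_V\lambda^{-\delta/2}\,\Psi(V)^{u/2}\|g\|_1^{1-u},
\end{align*}
where
\[
\Psi(V)=\int_{V^\perp}I_{k-\sigma}(g_y)\,dy=\int_{\R^d}\int_V|g(x)||g(x+v)||v|^{\sigma-k}dv\,dx .
\]
By polar coordinates, $\int_{G(d,k)}\int_VF(v)\,dv\,dV=c\int_{\R^d}F(z)|z|^{k-d}dz$ for $F\ge0$. Hence $\int\Psi=cI_{d-\sigma}(\mu)$, and Lemma \ref{select} finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mainq}}\label{sec3}

After slicing, the essential case is the following.

\begin{proposition}\label{low}
Let $d\ge2$ and $1<\alpha<d/(d-1)$. Then every nondegenerate curve in $\R^d$ satisfies $\D(\alpha,1,\alpha/d)$.
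\end{proposition}

For $d=2$ this follows from Theorem \ref{planar} and Lemma \ref{dual}. Let $d\ge3$. We first attach a family of planar curves to $\gamma$. Fix $t_0\in I$ and set
\[
H_t=\spn(\gamma'(t),\dots,\gamma^{(d-2)}(t)),\qquad v_0=\gamma^{(d-2)}(t_0).
\]
Let $J$ be a small compact neighborhood of $t_0$ in $I$, and let $\mathcal O\subset G(d,2)$ be a small open neighborhood of $\spn(\gamma^{(d-1)}(t_0),\gamma^{(d)}(t_0))$. For $t\in J$ and $W\in\mathcal O$ we have $\R^d=H_t\oplus W$. So there is a unique $w(t)\in W$ with
\begin{equation}\label{omega}
\omega(t):=v_0+w(t)=\sum_{j=1}^{d-2}c_j(t)\gamma^{(j)}(t)\in H_t .
\end{equation}
By Cramer's rule, $c_j$ and $w$ are $C^3$ in $t$, and the $c_j$ are continuous in $(t,W)$. Since $c_{d-2}(t_0)=1$, we may assume that $c_{d-2}$ does not vanish on $J\times\mathcal O$. Differentiating \eqref{omega},
\[
w'\equiv c_{d-2}\gamma^{(d-1)}\pmod{H_t},\qquad w''\equiv c_{d-2}\gamma^{(d)}\pmod{H_t+\R\gamma^{(d-1)}}.
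\]
Thus $w$ is a nondegenerate curve in the plane $W$. Define
\[
\Theta_W(z,\eta)=|\{t\in J:|z\cdot\omega(t)|\le\eta\}| .
\]

The next lemma is a form of Erdo\u gan's estimate for averages over the cone \cite{Er}. D.~Oberlin and R.~Oberlin \cite{OO} used that estimate in a similar way to study restricted projections in $\R^3$.

\begin{lemma}\label{sublevel}
Let $W\in\mathcal O$, $1<\alpha<2$, and let $\mu\ge0$ be supported in $B(0,1)$. Denote by $P_W\mu$ the image of $\mu$ under $P_W$. Then, for $\eta>0$,
\[
\iint\Theta_W(x-y,\eta)\,d\mu(x)d\mu(y)\le C_W\,\eta^{\alpha/2}I_\alpha(P_W\mu).
\]
\end{lemma}

\begin{proof}
Majorize $\chi_{[-1,1]}$ by a Schwartz function whose Fourier transform is supported in $[-1,1]$. By Fourier inversion, the left side is at most
\[
C\eta\int_0^{1/\eta}\int_J|\widehat\mu(s\omega(t))|^2dt\,ds .
\]
Now $\widehat\mu(s\omega(t))=\widehat{\mu_s}(sw(t))$, where $\mu_s=P_W(e^{-isx\cdot v_0}\mu)$ is a complex measure on $W$ with $|\mu_s|\le P_W\mu$. By the planar case of Proposition \ref{low}, the inner integral is at most $C_Ws^{-\alpha/2}I_\alpha(P_W\mu)$. Since $\alpha<2$, we can integrate in $s$.
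\end{proof}

\begin{lemma}\label{kernel}
If $J$ is small enough, then for $W\in\mathcal O$, $|z|\le2$ and $\lambda\ge1$,
\[
\Big|\int_Je^{i\lambda z\cdot\gamma(t)}dt\Big|\lesssim(1+\lambda|z|)^{-\frac1{d-1}}+\sum_r(\lambda r^d)^{-\frac1{d-1}}\,\Theta_W(z,C_Wr^2),
\]
where $r$ runs over the numbers $2^n\lambda^{-1/d}$, $n\ge0$.
\end{lemma}

\begin{proof}
Let $z\neq0$ and $\psi(t)=z\cdot\gamma(t)$. If $J$ is small, there is a $j\le d$ such that $|\psi^{(j)}|\gtrsim|z|$ throughout $J$. If $j\le d-1$, van der Corput's lemma bounds the integral by the first term. (For $j=1$, integrate by parts and use $|\psi''|\lesssim|z|$.) So we may assume that $\psi^{(d)}$ does not vanish on $J$. By Rolle's theorem, each of $\psi',\dots,\psi^{(d-1)}$ then takes any given value at most $d$ times. Put
\[
J_r=\{t\in J:|\psi^{(j)}(t)|\le r^{d-j}\text{ for }1\le j\le d-1\}.
\]
These sets increase with $r$ and equal $J$ once $r\ge C$, so only $r\lesssim1$ matters.

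If $t\in J_r$, then \eqref{omega} and its derivative give $|z\cdot\omega(t)|\le C_Wr^2$ and $|z\cdot\omega'(t)|\le C_Wr$. After enlarging $C_W$, Taylor's formula gives $|z\cdot\omega(t')|\le C_Wr^2$ for all $t'\in J$ with $|t'-t|\le r$. Consequently
\begin{equation}\label{Jr}
\Theta_W(z,C_Wr^2)\ge|J_r|,\qquad\text{and}\qquad\Theta_W(z,C_Wr^2)\gtrsim r\ \text{ if }J_r\ne\emptyset .
\end{equation}

For $r=\lambda^{-1/d}$, the first inequality bounds the integral over $J_r$ by the term $n=0$. Let $r$ be larger. Up to finitely many points, $J_r\setminus J_{r/2}$ is a union of $O(1)$ intervals, on each of which $\psi'$ is monotone and $|\psi^{(j)}|\ge(r/2)^{d-j}$ for some $j\le d-1$. By van der Corput's lemma and $\lambda r^d\ge1$, the integral over this set is bounded by a constant times
\[
\max_{j\le d-1}(\lambda r^{d-j})^{-1/j}=r\max_{j\le d-1}(\lambda r^d)^{-1/j}=r(\lambda r^d)^{-\frac1{d-1}} .
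\]
It vanishes if $J_r=\emptyset$. The second inequality in \eqref{Jr} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
We expand $\int_J|\widehat\mu(\lambda\gamma)|^2dt$ and apply Lemma \ref{kernel} with $z=x-y$. As $\alpha/d<1/(d-1)$, the first term there is $O(\lambda^{-\alpha/d}|z|^{-\alpha})$. We apply Lemma \ref{sublevel} to $|\mu|$ for the other terms, and note that $I_\alpha(\mu)\le I_\alpha(P_W|\mu|)$. This gives
\begin{align*}
\int_J|\widehat\mu(\lambda\gamma(t))|^2dt&\le C_WI_\alpha(P_W|\mu|)\Big(\lambda^{-\frac\alpha d}+\sum_r(\lambda r^d)^{-\frac1{d-1}}r^\alpha\Big)\\
&\le C_W'\lambda^{-\frac\alpha d}I_\alpha(P_W|\mu|).
\end{align*}
Indeed, since $\alpha<d/(d-1)$, the series is geometric and is dominated by its first term. Finally, $\int_{G(d,2)}|P_Wz|^{-\alpha}dW=c|z|^{-\alpha}$ with $c<\infty$, because $\alpha<2$. Hence $\int I_\alpha(P_W|\mu|)dW=cI_\alpha(\mu)$, and Lemma \ref{select} applies.
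\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency]
For $\alpha\le1$, use Lemma \ref{vdc}. Let $\alpha>1$, so that $m+2\le d$ and $\delta_*=\min(\frac1{m+1},\frac{1+\theta}{m+2})$.

Suppose $\theta\ge1/(m+1)$. Then $m\ge1$, and nondegenerate curves in $\R^{m+1}$ satisfy $\D(\theta,1,\frac1{m+1})$ by Lemma \ref{vdc}. Apply Proposition \ref{slice} with $k=m+1$.

Suppose $\theta<1/(m+1)$, and take $k=m+2$. Then $k-\sigma=1+\theta$ lies in $(1,k/(k-1))$, so nondegenerate curves in $\R^k$ satisfy $\D(1+\theta,1,\frac{1+\theta}{m+2})$ by Proposition \ref{low}. Apply Proposition \ref{slice} again.
\end{proof}

For Theorem \ref{mainq} we rewrite $\vartheta_*$ in the variable $u=2/q$. For $m+1\le k\le d$ put
\[
L_k(u)=\frac{1+ub_k}k,\qquad\beta_k=k(k-\sigma)-b_k,\qquad u_k=\frac1{\beta_k},
\]
and let $L_{d+1}(u)=u\alpha$. Since $b_k=0$ for $k\le m+1$, we have $2\vartheta_*(\alpha,2/u)=\min_{m+1\le k\le d+1}L_k(u)$ for $0<u\le1$. From $b_{k+1}=b_k+k-\sigma$ we get
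\begin{equation}\label{break}
\beta_{m+1}=(m+1)\theta,\quad\beta_{k+1}=\beta_k+k+1,\quad L_k(u_k)=L_{k+1}(u_k)=(k-\sigma)u_k .
\end{equation}
In particular $\beta_k>k$ for $k\ge m+2$. The affine function $L_{k+1}-L_k$ is negative at $0$ and vanishes at $u_k$. Therefore
\begin{equation}\label{attwo}
2\vartheta_*(\alpha,2)=\min(L_{m+1}(1),L_{m+2}(1)).
\end{equation}
The minimum is $L_{m+1}(1)$ if $u_{m+1}<1$ and $L_{m+2}(1)$ otherwise. For $\alpha<d$ it equals $\delta_*(\alpha)$.

\begin{proof}[Proof of Theorem \ref{mainq}, sufficiency]
By H\"older's inequality we may assume $q\ge2$. By Lemma \ref{dual}(ii) and the continuity of $\vartheta_*$ in $\alpha$, it suffices to prove $\D(\alpha,u,\delta)$ for $\alpha<d$, $0<u\le1$ and $\delta<\min_kL_k(u)$.

We claim that $\D(\alpha,u_k,\delta)$ holds whenever $u_k<1$ and $\delta<(k-\sigma)u_k$. By Proposition \ref{slice}, it is enough to check this in $\R^k$ with $\alpha$ replaced by $k-\sigma$. For $k=m+1$ it is Lemma \ref{vdc}. For $k\ge m+2$, the number $\beta$ in Theorem \ref{hamlee} is $\beta_k$, by \eqref{break}. That theorem and Lemma \ref{dual}(i) give $\D(k-\sigma,u,(k-\sigma)u)$ for all $u<u_k$, and the claim follows.

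Now list the points $(0,0)$, then $(u_k,(k-\sigma)u_k)$ with $u_k<1$, and then $(1,\delta_*(\alpha))$, in order of increasing abscissa. The first is trivially admissible, and the last is admissible by Theorem \ref{main}. By \eqref{break} and \eqref{attwo}, any two consecutive points lie on the graph of one of the $L_k$. Convexity finishes the proof.
\end{proof}

\section{Upper bounds for $\delta$ and $\vartheta$}\label{sec4}

The boxes and the measure $\nu_\circ$ below come from \cite[Section 4]{CHL}. We add a superposition which covers $q<2$.

\begin{proposition}\label{nec}
If \eqref{lq} holds, then $\vartheta\le\vartheta_*(\alpha,q)$. If \eqref{decay} holds, then $\delta\le\delta_*(\alpha)$.
\end{proposition}

\begin{proof}
After an affine change, $\gamma(0)=0$ and $\gamma^{(j)}(0)=e_j$, so $\gamma_j(t)=O(t^j)$. Let $\nu_\circ$ be the measure $x_{m+1}^{\theta-1}dx_{m+1}\cdots dx_d$ on $\{0\}^m\times[0,1]^{d-m}$. Then $\langle\nu_\circ\rangle_\alpha\lesssim1$. Fix a small $c>0$. For $m+1\le k\le d$ put
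\[
\rho=\lambda^{-1/k},\qquad P=\{x:|x_j|\le c\min(1,\rho^{k-j}),\ 1\le j\le d\}.
\]
For $k=d+1$ put $\rho=1$ and $P=[-c/\lambda,c/\lambda]^d$. In every case $|\lambda x\cdot\gamma(t)|\le1$ on $P\times[0,\rho]$, so $|\E\chi_{[0,\rho]}|\gtrsim\rho$ on $P$. Also $\rho\,\nu_\circ(P)^u\sim\lambda^{-L_k(u)}$. Testing \eqref{lq} on $\nu_\circ|_P$ gives $2\vartheta\le L_k(2/q)$, which settles $q\ge2$.

Let $q<2$. As $L_{m+1}$ is constant, by \eqref{attwo} it remains to show $2\vartheta\le L_{m+2}(1)$. Take $k=m+2$. Then $\nu_\circ|_P$ is the product of Lebesgue measure on a cube of side $c$ with the measure $x_{m+1}^{\theta-1}dx_{m+1}$ on $[0,cr]$. Here $r=\rho$ if $k\le d$, and $r=1/\lambda$ if $k=d+1$. Let $N=[r^{-\theta}]$, and let $\nu$ be the sum of the translates of $\nu_\circ|_P$ by $y_n=cne_{m+1}/N$, $0\le n<N$. The one-dimensional factor of $\nu$ gives an interval of length $s$ mass $O(s^\theta)$ if $s\le1/N$, and $O(s)$ otherwise. Hence $\langle\nu\rangle_\alpha\lesssim1$, while $\|\nu\|\sim1$.

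Take $f=\chi_{[0,\rho]}\sum_n\pm e^{-i\lambda y_n\cdot\gamma}$ with independent random signs. Then $\mathbb E\|f\|_2\le(N\rho)^{1/2}$, and $\mathbb E|\E f|\gtrsim\rho$ on the support of $\nu$. So \eqref{lq} forces
\[
\lambda^{-2\vartheta}\gtrsim\rho/N\sim\rho\,\nu_\circ(P)\sim\lambda^{-L_{m+2}(1)} .
\]

Finally, suppose \eqref{decay} holds with $\delta>0$. Lemma \ref{dual}(ii) and the first assertion give $\delta\le2\vartheta_*(\alpha'',2)$ for every $\alpha''\in(\alpha,d)$. Let $\alpha''\to\alpha$ and use \eqref{attwo}.
\end{proof}

\section{Proof of Theorem \ref{planar}}\label{sec5}

In this section $d=2$, $1<\alpha<2$, $\sigma=2-\alpha$, and $\nu$ is a measure on $\R^2$ with $\langle\nu\rangle_\alpha\le1$. In Erdo\u gan's bilinear proof \cite{Er} of Wolff's theorem, all angular scales contribute equally, and this costs a logarithm. We show that the bilinear estimate holds with a power saving. The sum over scales then converges, as in \cite{TVV}.

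\subsection{\it Reduction to a bilinear estimate}\label{s51}

Let $\Phi$ be the class of $\phi\in C^3(\R)$ with $\phi(0)=\phi'(0)=0$, $\frac12\le\phi''\le2$ and $|\phi'''|\le1$. All constants below are uniform in $\phi\in\Phi$. For an interval $J$, let $\mathcal F_\phi(J,R)$ consist of the $F\in L^2(\R^2)$ with $\widehat F$ supported in
\[
\{\xi:\xi_1\in J,\ |\xi_2-\phi(\xi_1)|\le1/R\}.
\]
We shall prove that, for $R\ge1$,
\begin{equation}\label{linear}
\int|F|^2d\nu\lesssim R^{\frac\alpha2-1}\|F\|_2^2,\qquad F\in\mathcal F_\phi([-2,2],R).
\end{equation}

This implies Theorem \ref{planar}. Indeed, after an affine map and a change of parameter, any short arc of $\gamma$ is the graph of some $\phi\in\Phi$ over $[0,1]$. Choose a Schwartz function $\eta$ with $\widehat\eta$ supported in $[-1,1]$ and $|\eta|\gtrsim1$ on $[-C,C]$. Then
\[
F(x)=\eta(x_2/\lambda)\int_0^1e^{i(x_1t+x_2\phi(t))}f(t)\,dt
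\]
belongs to $\mathcal F_\phi([0,1],\lambda)$, and $\|F\|_2^2\sim\lambda\|f\|_2^2$. Apply \eqref{linear} with $R=\lambda$ to the image of $\lambda^\alpha\nu$ under $x\mapsto\lambda x$.

We record two standard facts. If $\widehat G$ is supported in a ball of radius $O(1/r)$ and $p\ge1$, then $|G|^p\lesssim|G|^p*\zeta_r$, where $\zeta_r=r^{-2}\zeta(\cdot/r)$ and $\zeta\ge0$ is rapidly decreasing. Hence
\begin{equation}\label{bern}
\int|G|^pd\nu\lesssim r^{-\sigma}\|G\|_p^p .
\end{equation}
Next, if $F_j\in\mathcal F_\phi(J_j,R)$, where $J_1,J_2\subset[-3,3]$ are at distance at least $1/8$, then
\begin{equation}\label{bil2}
\|F_1F_2\|_2\lesssim R^{-1}\|F_1\|_2\|F_2\|_2 .
\end{equation}
To see this, note that $t\mapsto\phi(t)+\phi(\xi_1-t)$ has derivative of size $\gtrsim1$ on $J_1\cap(\xi_1-J_2)$. So $\operatorname{supp}\widehat{F_1}\cap(\xi-\operatorname{supp}\widehat{F_2})$ has measure $O(R^{-2})$. Now use the Cauchy--Schwarz inequality and Plancherel's theorem.

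For $c\ge0$, let $\mathbf B(c)$ be the statement that
\begin{equation}\label{Bc}
\int|F_1F_2|\,d\nu\lesssim R^{\frac\alpha2-1-c}\|F_1\|_2\|F_2\|_2
\end{equation}
for all $\phi\in\Phi$, $R\ge1$, $\langle\nu\rangle_\alpha\le1$ and $F_j\in\mathcal F_\phi(J_j,R)$, where $J_1,J_2\subset[0,1]$ are at distance at least $1/4$. For bounded $R$ it follows from \eqref{bern}.

For large $R$ we localize. Take a Schwartz function $\varphi$ with $|\varphi|\gtrsim1$ on $B(0,1)$ and $\widehat\varphi$ supported in $B(0,1)$. Put $\varphi_n(x)=\varphi(x/R-n)$ for $n\in\mathbb Z^2$. Then $\sum_n\|\varphi_nF_j\|_2^2\lesssim\|F_j\|_2^2$, and $\varphi_nF_j\in\mathcal F_\phi(J_j',R/C)$, where $J_j'$ is the $1/R$-neighborhood of $J_j$. After translating and renaming $R$, we see that $\mathbf B(c)$ follows from its \emph{local form}. This is \eqref{Bc} for large $R$, with the integral taken over $B=B(0,R)$, and with $J_1,J_2\subset[-1,2]$ at distance at least $1/5$.

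By \eqref{bern} and \eqref{bil2},
\[
\int_B|F_1F_2|\,d\nu\le\nu(B)^{\frac12}\|F_1F_2\|_{L^2(d\nu)}\lesssim R^{\frac\alpha2-1}\|F_1\|_2\|F_2\|_2 .
\]
Thus $\mathbf B(0)$ holds.

\subsection{\it Summation over angular scales}\label{s52}

\begin{lemma}\label{whitney}
The estimate \eqref{linear} holds with an extra factor $\log(2R)$. If $\mathbf B(c)$ holds for some $c>0$, then \eqref{linear} holds as stated.
\end{lemma}

\begin{proof}
We may assume that $R\ge16$ and that $F\in\mathcal F_\phi(J,R)$ for an integer interval $J\subset[-2,2]$ of length one. For $\tau\subset J$ let $\widehat{F_\tau}=\chi_\tau(\xi_1)\widehat F$. Write $\tau\sim\tau'$ if $\tau,\tau'$ are non-adjacent dyadic intervals of equal length with adjacent parents. Let $\rho_0$ be the dyadic number in $[R^{-1/2},2R^{-1/2})$. Then
\begin{equation}\label{wh}
|F|^2\le3\sum_{|\tau|=\rho_0}|F_\tau|^2+\sum_{\rho_0\le\rho\le1/4}\ \sum_{\tau\sim\tau',\,|\tau|=\rho}|F_\tau F_{\tau'}| .
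\end{equation}

Given $[a,a+\rho]\subset J$, put
\[
Lx=(\rho(x_1+\phi'(a)x_2),\,\rho^2x_2),\qquad\widetilde\phi(s)=\rho^{-2}\big(\phi(a+\rho s)-\phi(a)-\rho s\phi'(a)\big).
\]
Then $\widetilde\phi\in\Phi$. If $G\in\mathcal F_\phi([a,a+\rho],R)$, a modulation of $G\circ L^{-1}$ lies in $\mathcal F_{\widetilde\phi}([0,1],\rho^2R)$, and $\|G\circ L^{-1}\|_2^2=\rho^3\|G\|_2^2$. The preimage under $L$ of a ball of radius $r$ is covered by $O(1/\rho)$ balls of radius $r/\rho$. So the image measure satisfies $\langle L\nu\rangle_\alpha\lesssim\rho^{-1-\alpha}$.

If $\tau\sim\tau'$ and $|\tau|=\rho$, we apply this rescaling to an interval of length $4\rho$ containing both. Then $\mathbf B(c)$ gives
\begin{align*}
\int|F_\tau F_{\tau'}|\,d\nu&\lesssim\rho^{-1-\alpha}(\rho^2R)^{\frac\alpha2-1-c}\rho^3\|F_\tau\|_2\|F_{\tau'}\|_2\\
&=R^{\frac\alpha2-1}(\rho^2R)^{-c}\|F_\tau\|_2\|F_{\tau'}\|_2 .
\end{align*}
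If $|\tau|=\rho_0$, rescaling and \eqref{bern} give $\int|F_\tau|^2d\nu\lesssim R^{\frac\alpha2-1}\|F_\tau\|_2^2$. Inserting these bounds in \eqref{wh}, we obtain \eqref{linear} with the factor $1+\sum_{\rho\ge\rho_0}(\rho^2R)^{-c}$, the sum being over dyadic $\rho\le1$. This is $O(\log(2R))$ for $c=0$ and $O(1)$ for $c>0$.
\end{proof}

\subsection{\it Wave packets and incidences}

Let $R$ be large, $h=R^{-1/2}$, and $F\in\mathcal F_\phi([-1,2],R)$. For $s\in h\mathbb Z$ put
\[
\widehat{F_s}=\chi_{[s,s+h)}(\xi_1)\widehat F,\qquad A_sx=(h(x_1+\phi'(s)x_2),\,x_2/R).
\]
Fix a Schwartz function $\chi\ge0$ with $\widehat\chi$ supported in $B(0,1)$ and $\sum_{n\in\mathbb Z^2}\chi(\cdot-n)=1$. A \emph{tile} is a pair $T=(s,n)$ with $n\in\mathbb Z^2$, and we write $s=s(T)$. Define
\[
F_T=\chi(A_s\cdot-n)F_s,\qquad a_T=\sup_x|F_s(x)|(1+|A_sx-n|)^{-10}.
\]
Then $F=\sum_TF_T$ and $F_T\in\mathcal F_\phi([s-2h,s+2h],R/C)$. Moreover, for every $N$,
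\begin{equation}\label{packets}
|F_T(x)|\le C_Na_T(1+|A_sx-n|)^{-N},\qquad R^{3/2}\sum_Ta_T^2\lesssim\|F\|_2^2 .
\end{equation}
The second bound holds because $F_s\circ A_s^{-1}$ has Fourier support in a ball of radius $O(1)$. For a small $\epsilon_0>0$, let $T^*=\{x:|A_sx-n|\le R^{\epsilon_0}\}$. By a \emph{square} we mean a square of the grid $R^{1/2}\mathbb Z^2$.

We quote two results. The first is the refined decoupling theorem of Guth, Iosevich, Ou and Wang \cite[Theorem 4.2]{GIOW}, found independently by Du and Zhang; see also \cite[Theorem 5.6]{DGW}. We have inserted the bound $\|F_T\|_6^6\lesssim a_T^6R^{3/2}$.

\begin{theorem}[\cite{GIOW}]\label{refdec}
For every $\epsilon>0$ there is an $\epsilon_0\in(0,\epsilon)$ such that the following holds. Let $\W$ be a finite set of tiles with $a_T\le a$. Let $Y\subset B(0,2R)$ be a union of squares, each meeting at most $M\ge1$ of the sets $T^*$, $T\in\W$. Then
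\[
\int_Y\Big|\sum_{T\in\W}F_T\Big|^6dx\le C_\epsilon R^\epsilon M^2a^6R^{3/2}\,\#\W .
\]
\end{theorem}

The second is \cite[Theorem 1.5]{WW} with $t=\alpha$, written for shadings with $N$ balls on each line. It builds on the solution of the Furstenberg set problem \cite{RW}. Let $\ell_p=\{(y,p_1+yp_2):y\in\R\}$, and let $\mathcal N_h$ denote the covering number by balls of radius $h$.

\begin{theorem}[\cite{WW}]\label{furst}
Fix $0<\epsilon_2<\epsilon_1<1$. Let $P\subset B(0,C)$ be $h$-separated, with $\#(P\cap B(x,r))\le C(r/h)^\alpha$ for $r\ge h$. For $p\in P$, let $Z_p\subset\ell_p\cap B(0,C)$ be an $h/2$-separated set of $N$ points, with at most $Ch^{\epsilon_2}N$ of them in any ball of radius $h^{\epsilon_1}$. Then, for every $\epsilon>0$,
\[
\mathcal N_h\Big(\bigcup_{p\in P}Z_p\Big)\gtrsim_\epsilon h^{\epsilon+\alpha\epsilon_1/2}\,h^{\alpha/2}N^{3/2}\,\Gamma^{-1/2}\,\#P,
\]
where $\Gamma=\sup(h/r)^{2-\alpha}\#(Z_p\cap B(x,r))$, the supremum being over $p$, $x$ and $h\le r\le1$.
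\end{theorem}

Since $\#(Z_p\cap B(x,r))\lesssim\min(r/h,N)$, we always have $\Gamma\lesssim N^{\alpha-1}$. Hence
\begin{equation}\label{furst2}
\mathcal N_h\Big(\bigcup_{p\in P}Z_p\Big)\gtrsim_\epsilon h^{\epsilon+\epsilon_1}h^{\alpha/2}N^{1+\sigma/2}\,\#P .
\end{equation}

\subsection{\it A narrow part and a small remainder}

The next lemma is a decomposition of the broad--narrow type introduced in \cite{BG}. The way we combine Theorems \ref{refdec} and \ref{furst}, which leads to \eqref{est1} and \eqref{est2}, is due to Wu \cite{Wu} for $\alpha=1$ and to Cao, Guo, Li and Wang \cite{CGLW} for general $\alpha$. We give the proof in full because we need the decomposition in the form below. Set
\[
K=R^{\sigma^2/100}.
\]

\begin{lemma}\label{decomp}
Let $J\subset[-1,2]$, $F\in\mathcal F_\phi(J,R)$ and $\|F\|_2=1$. There are finitely many functions $G_l\in\mathcal F_\phi(J_l,R/C)$ with $\sum_l\|G_l\|_2^2\lesssim1$, where each $J_l$ has length $O(1/K)$ and lies within distance $O(h)$ of $J$. There is also a function $H\ge0$ such that, on $B=B(0,R)$,
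\[
|F|\le G+H,\qquad G=C\Big(K^{\sigma/4}\log R\,\sum_l|G_l|^2\Big)^{1/2},
\]
and $\int_BH^2d\nu\lesssim K^{-1}R^{\frac\alpha2-1}$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$ be small in terms of $\sigma$, and take $\epsilon_0$ from Theorem \ref{refdec}. By \eqref{packets}, the tiles with $T^*\cap B=\emptyset$ or $a_T<R^{-10}$ contribute $O(R^{-5})$ on $B$. Sort the others into $O(\log R)$ families $\W_i$ on which $a_i/2<a_T\le a_i$. Partition $\R$ into intervals $\tau$ of length $1/K$, and let the $G_l$ be the nonzero functions among
\[
G_{i,\tau}=\sum_{T\in\W_i,\ s(T)\in\tau}F_T .
\]
Only $O(K)$ intervals $\tau$ occur. The Fourier supports belonging to different $s$ have bounded overlap, and the cutoffs $\chi(A_s\cdot-n)$ are nonnegative with sum one. Therefore $\sum_{i,\tau}\|G_{i,\tau}\|_2^2\lesssim\sum_s\|F_s\|_2^2=1$.

Fix $i$ and drop it from the notation. By \eqref{packets},
\begin{equation}\label{mass}
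a^2\,\#\W\lesssim R^{-3/2}.
\end{equation}
For a square $Q$ meeting $B$, let $S_\tau(Q)$ be the set of $s\in\tau$ for which some $T\in\W$ has $s(T)=s$ and $T^*\cap3Q\ne\emptyset$. Again by \eqref{packets},
\begin{equation}\label{sup}
|G_\tau|\lesssim a\,(\#S_\tau(Q)+R^{-20})\quad\text{on }Q .
\end{equation}
Let $A=\lceil K^{\sigma/4}\rceil$, and let $M(Q)\ge0$ be the $A$-th largest of the numbers $\#S_\tau(Q)$. Fewer than $A$ intervals have $\#S_\tau(Q)>M(Q)$. So on $Q$,
\begin{equation}\label{split}
\Big|\sum_\tau G_\tau\Big|\le\Big(A\sum_\tau|G_\tau|^2\Big)^{1/2}+\sum_{\tau:\,\#S_\tau(Q)\le M(Q)}|G_\tau| .
\end{equation}
The first terms, summed over $i$, are at most $G$. Let $H$ be the sum over $i$ of the second terms, plus $CR^{-5}$.

Squares with $M(Q)=0$ are negligible by \eqref{sup}. For dyadic $M$ with $1\le M\lesssim R^{1/2}$, let $Y_M$ be the union of the squares with $M\le M(Q)<2M$. We claim that
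\begin{equation}\label{inc}
\nu(Y_M)\lesssim R^{C\epsilon}KM^{-1-\sigma/2}R^{3\alpha/4}\,\#\W .
\end{equation}

To prove this, group the squares dyadically into larger squares $D$, of sides $r_D=2^jR^{1/2}$, $j\ge0$. Choose a maximal family $\mathcal Q$ of squares of $Y_M$ such that every $D$ contains at most $(r_D/R^{1/2})^\alpha$ members of $\mathcal Q$. By maximality, each square of $Y_M$ lies in some $D$ which contains at least half this number. The maximal such $D$ are disjoint, so
\begin{equation}\label{KT}
\nu(Y_M)\lesssim\sum_Dr_D^\alpha\lesssim R^{\alpha/2}\,\#\mathcal Q .
\end{equation}
Let $P$ be the set of points $p$ such that $Rp$ is the center of some $Q\in\mathcal Q$. It satisfies the hypothesis of Theorem \ref{furst}. For each $Q\in\mathcal Q$ choose $A$ intervals $\tau$ with $\#S_\tau(Q)\ge M$, and choose $M$ elements $s$ from each of these sets $S_\tau(Q)$. Let $Z_p\subset\ell_p$ consist of the corresponding $N=AM$ points
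\[
\big(\phi'(s),\,p_1+\phi'(s)p_2\big).
\]
They are $h/2$-separated, and a ball of radius $1/K$ contains $O(M)=O(N/A)$ of them. So Theorem \ref{furst} applies with $h^{\epsilon_1}=K^{-1}$ and $h^{\epsilon_2}=K^{-\sigma/4}$.

On the other hand, if $T=(s,n)$ and $T^*$ meets $3Q$, then $|p_1+\phi'(s)p_2-hn_1|\lesssim hR^{\epsilon_0}$. Hence every point of $\bigcup Z_p$ lies within $O(hR^{\epsilon_0})$ of one of the points $(\phi'(s),hn_1)$ with $(s,n)\in\W$. Therefore \eqref{furst2} gives
\[
K^{-1}R^{-\alpha/4}M^{1+\sigma/2}\,\#\mathcal Q\lesssim R^{C\epsilon}\,\#\W .
\]
Together with \eqref{KT}, this proves \eqref{inc}.

Now let $Y=Y_{M,\tau}$ be the union of the squares $Q\subset Y_M$ with $\#S_\tau(Q)<2M$. By \eqref{sup}, \eqref{inc} and \eqref{mass},
\begin{equation}\label{est1}
\int_Y|G_\tau|^2d\nu\lesssim a^2M^2\nu(Y_M)\lesssim R^{C\epsilon}K\,M^{\alpha/2}R^{-\sigma/4}\,R^{\frac\alpha2-1}.
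\end{equation}
For a second bound, let $Y'$ be the union of the sets $3Q$, $Q\subset Y$. Each square of $Y'$ meets $O(R^{2\epsilon_0}M)$ of the sets $T^*$ with $T\in\W$ and $s(T)\in\tau$. We have $|G_\tau|^6\lesssim|G_\tau|^6*\zeta_1$ and $\|G_\tau\|_\infty\lesssim aR^{1/2}$. Thus, by Theorem \ref{refdec},
\[
\int_Y|G_\tau|^6d\nu\lesssim\int_{Y'}|G_\tau|^6dx+a^6R^{-20}\lesssim R^{C\epsilon}M^2a^6R^{3/2}\,\#\W .
\]
H\"older's inequality, \eqref{inc} and \eqref{mass} now yield
\begin{equation}\label{est2}
\int_Y|G_\tau|^2d\nu\le\nu(Y_M)^{\frac23}\Big(\int_Y|G_\tau|^6d\nu\Big)^{\frac13}\lesssim R^{C\epsilon}K\,M^{-\sigma/3}\,R^{\frac\alpha2-1}.
\end{equation}

Use \eqref{est1} if $M\le R^{\sigma/8}$ and \eqref{est2} otherwise. In both cases the bound is at most $R^{C\epsilon}KR^{-\sigma^2/24}R^{\frac\alpha2-1}$. There are $O(K\log^2R)$ triples $(i,M,\tau)$. By the Cauchy--Schwarz inequality,
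\[
\int_BH^2d\nu\lesssim R^{C\epsilon}K^3R^{-\sigma^2/24}R^{\frac\alpha2-1}.
\]
Since $K^4=R^{\sigma^2/25}$, the lemma follows when $\epsilon$ is small enough.
\end{proof}

\subsection{\it Conclusion of the proof}

We prove the local form of $\mathbf B(c)$ with $c=\sigma^3/500$. Let $\|F_1\|_2=\|F_2\|_2=1$, and apply Lemma \ref{decomp} to each $F_j$ to get $G^j_l$, $G^j$ and $H^j$. On $B$ we have
\[
|F_1F_2|\le G^1G^2+H^1|F_2|+|F_1|H^2,
\]
where the superscripts are indices. By the Cauchy--Schwarz inequality and the first part of Lemma \ref{whitney},
\[
\int_B\big(H^1|F_2|+|F_1|H^2\big)\,d\nu\lesssim K^{-1/2}(\log R)^{1/2}R^{\frac\alpha2-1}.
\]

The narrow parts gain for a different reason. The product $G^1_lG^2_{l'}$ has Fourier support in a ball of radius $O(1/K)$, so it sees only the average density of $\nu$ on balls of radius $K$. By \eqref{bern} with $r=K$, and by \eqref{bil2},
\[
\int|G^1_lG^2_{l'}|^2d\nu\lesssim K^{-\sigma}R^{-2}\|G^1_l\|_2^2\|G^2_{l'}\|_2^2 .
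\]
Summing over $l$ and $l'$, we get
\[
\int_BG^1G^2\,d\nu\le\nu(B)^{\frac12}\|G^1G^2\|_{L^2(d\nu)}\lesssim R^{\frac\alpha2}\cdot K^{\sigma/4}\log R\cdot K^{-\sigma/2}R^{-1}.
\]
Both contributions are $O(K^{-\sigma/4}(\log R)R^{\frac\alpha2-1})$, and $K^{-\sigma/4}=R^{-\sigma^3/400}$. This proves $\mathbf B(\sigma^3/500)$. Lemma \ref{whitney} now gives \eqref{linear}, and with it Theorem \ref{planar}. \qed

\begin{thebibliography}{99}

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem{CGLW} Z. Cao, F. Guo, J. Li and X. Wang, \emph{A weighted restriction estimate in $\R^2$}, arXiv:2609.12587.

\bibitem{CHL} Y. Choi, S. Ham and S. Lee, \emph{Averaged decay estimates for Fourier transforms of measures over curves with nonvanishing torsion}, arXiv:1509.00957.

\bibitem{DGW} C. Demeter, L. Guth and H. Wang, \emph{Small cap decouplings}, Geom. Funct. Anal. 30 (2020), 989--1062.

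\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019), 837--861.

\bibitem{Er} M. B. Erdo\u gan, \emph{A note on the Fourier transform of fractal measures}, Math. Res. Lett. 11 (2004), 299--313.

\bibitem{EO} M. B. Erdo\u gan and D. M. Oberlin, \emph{Restricting Fourier transforms of measures to curves in $\R^2$}, Canad. Math. Bull. 56 (2013), 326--336.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020), 779--830.

\bibitem{HL} S. Ham and S. Lee, \emph{Restriction estimates for space curves with respect to general measures}, Adv. Math. 254 (2014), 251--279.

\bibitem{Ma} P. Mattila, \emph{Spherical averages of Fourier transforms of measures with finite energy; dimension of intersections and distance sets}, Mathematika 34 (1987), 207--228.

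\bibitem{Mab} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{OO} D. Oberlin and R. Oberlin, \emph{Application of a Fourier restriction theorem to certain families of projections in $\R^3$}, J. Geom. Anal. 25 (2015), 1476--1491.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{Sh} B. Shayya, \emph{Weighted restriction estimates using polynomial partitioning}, arXiv:1512.03238.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998), 967--1000.

\bibitem{WW} H. Wang and S. Wu, \emph{Two-ends Furstenberg estimates in the plane}, arXiv:2509.21869.

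\bibitem{Wo} T. Wolff, \emph{Decay of circular means of Fourier transforms of measures}, Internat. Math. Res. Notices 1999, no. 10, 547--567.

\bibitem{Wu} S. Wu, \emph{Weighted $L^2$ estimates with applications to $L^p$ problems}, arXiv:2506.02650.

\end{thebibliography}

\end{document}
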